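\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{comment}[theorem]{Comment}

\def\RP{\mathbb{RP}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Smap{\mathcal S}
\def\G{\mathcal G}
\def\TS{\mathrm{TS}}
\def\SL{\mathrm{SL}(3,\R)}
\def\T{\overline T}
\def\la{\lambda}

\title[Scaling invariance of the shift map]{A short proof of the scaling invariance of the shift map on twisted pentagram spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper we give a short proof of Mar\'i Beffa's theorem that the shift map on twisted pentagram spirals of type $(N,1)$ commutes with a one-parameter scaling of her coordinates. We define the scaling on arbitrary lifts of arbitrary polygons, where it evidently commutes with the shift. We then show that it fixes the factors relating a lifted spiral to its pentagram image, and hence takes normalized lifts to normalized lifts. The shift map is never computed. We also prove the existence of the coordinates, and we deduce the Lax representation and the invariance of the spectral curve.
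\end{abstract}
\maketitle

\section{Introduction}

The pentagram map, introduced by Schwartz in \cite{S1}, replaces a polygon in the projective plane by the polygon cut out by its shortest diagonals. On the moduli space of twisted polygons it commutes with a scaling that changes the monodromy. This fact produced the conserved quantities in \cite{S3}, which were shown to be in involution in \cite{OST}, and it supplies the spectral parameter of the Lax representations in \cite{FS} and \cite{KS}.

In \cite{Sspiral} Schwartz introduced pentagram spirals, bi-infinite polygons that a power of the pentagram map carries to themselves. Their natural dynamics is the shift map, which advances the labels of the vertices by one. In \cite{MB} Mar\'i Beffa studied twisted spirals of type $(N,1)$ with $N\ne 3s+1$. By normalizing a lift to $\R^3$ she obtained coordinates $a_0,\dots,a_{N-1}$, $b_0,\dots,b_{N-1}$, $c_N$. Her main result, \cite[Theorem 3.7]{MB}, is that the shift map commutes with the scaling $(a_k,b_k,c_N)\to(\mu a_k,\mu^{-1}b_k,c_N)$. The difficulty is that the shift destroys the normalization. Her proof finds the factors that restore it, separately for $N=3s$ and $N=3s+2$, expresses them in coordinates through a study of both ends of the seed, and inspects the resulting formula for the map.

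In this paper we avoid that calculation. The shift does not preserve the normalization, but the scaling does. A lift $V$ of a spiral is related to a lift $W$ of its pentagram image by $V_{i+N+1}=t_iMW_i$, where $M$ is the monodromy and the $t_i$ are scalars. We show that the scaling leaves every $t_i$ unchanged, and that the normalization involves only the $t_i$ and other unchanged quantities. The theorem follows at once.

The closest earlier argument is in the informal last section of \cite{Sspiral} (\S7.6 of the arXiv version). There Schwartz observes that the scaling of the corner invariants also acts on twisted spirals and should produce invariants of the shift map. The idea of scaling the whole infinite polygon is thus his. It does not by itself say how the coordinates of \cite{MB} transform, since that depends on the normalization. Scaling the recurrence of an unnormalized lift, and splitting the recurrence into two halves as in \eqref{W} below, are ideas found in Izosimov's work on difference operators (\cite[\S3.3]{I1}, \cite[\S2]{I2}). The lifted pentagram map, the normalization and the formulas \eqref{ends} are in \cite{MB}. What we add is Lemma \ref{key}, which settles the normalization together with the spiral condition, and shorter proofs that the lift and the coordinates exist. Spirals have also been described by bipartite graphs in \cite{AGPR} and \cite[\S7]{IP}. No result from any of these papers is assumed below.

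Section 2 contains the definitions and three identities for the pentagram map. In section 3 we construct the coordinates and prove the main result, Theorem \ref{main}. Its proof consists of Lemmas \ref{penta} and \ref{key} and a check of homogeneity. Section 4 derives the Lax representation. The verification that the invariants form a coordinate system is in the Appendix.

\section{Background}
\subsection{Polygons and their lifts}
By a \emph{polygon} we mean a sequence $P=\{p_i\}_{i\in\Z}$ in $\RP^2$ in which any four consecutive points are in general position. We identify the projective group with $\SL$. Any lift $V=\{V_i\}$ of $P$ to $\R^3$ satisfies a recurrence
\begin{equation}\label{rec}
V_{i+3}=a_iV_{i+2}+b_iV_{i+1}+c_iV_i
\end{equation}
with nonzero coefficients. We write
\[
\rho_i=(V_i,V_{i+1},V_{i+2}),\qquad d_i=\det\rho_i,\qquad A_i=c_i+a_ib_{i-1},
\]
so that $d_{i+1}=c_id_i$. Conversely, any nonzero coefficients and any invertible $\rho_0$ define a lift of a polygon. Two lifts with the same coefficients differ by a linear map, which lies in $\SL$ exactly when their determinants $d_i$ agree. The coefficients and determinants of the lift $\{\la_iV_i\}$ are
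\begin{equation}\label{gauge}
\frac{\la_{i+3}}{\la_{i+2}}\,a_i,\qquad \frac{\la_{i+3}}{\la_{i+1}}\,b_i,\qquad \frac{\la_{i+3}}{\la_i}\,c_i,\qquad \la_i\la_{i+1}\la_{i+2}\,d_i.
\end{equation}

\subsection{The pentagram map and twisted spirals}
The pentagram map is given by $T(p_i)=\overline{p_{i-1}p_{i+1}}\cap\overline{p_ip_{i+2}}$. By \eqref{rec}, this point is lifted by
\begin{equation}\label{W}
W_i=V_{i+2}-b_{i-1}V_i=a_{i-1}V_{i+1}+c_{i-1}V_{i-1}.
\end{equation}

\begin{lemma}\label{penta}
For any lift of a polygon,
\begin{gather}
W_{i+1}-a_iW_i=A_iV_i,\label{W1}\\
\det(W_i,W_{i+1},W_{i+2})=A_iA_{i+1}d_i,\label{W2}
\end{gather}
and, if no $A_i$ vanishes,
\begin{equation}\label{W3}
W_{i+3}=a_{i+2}W_{i+2}+\frac{A_{i+2}}{A_i}\left(b_{i-1}W_{i+1}+c_iW_i\right).
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{W1}, use the second expression in \eqref{W} for $W_{i+1}$ and the first for $W_i$. Column operations then turn the determinant in \eqref{W2} into $\det(W_i,A_iV_i,A_{i+1}V_{i+1})$, which equals $A_iA_{i+1}d_i$. Finally, substituting \eqref{W1} in $V_{i+2}=W_i+b_{i-1}V_i$ gives
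\[
\frac{W_{i+3}-a_{i+2}W_{i+2}}{A_{i+2}}=W_i+b_{i-1}\frac{W_{i+1}-a_iW_i}{A_i}=\frac{b_{i-1}W_{i+1}+c_iW_i}{A_i}.\qedhere
\]
\end{proof}

From now on we fix $N\ge3$ and put $n=N+1$.

\begin{definition}(Twisted spiral)
A polygon $P$ is a \emph{twisted spiral of type $(N,1)$} if there is $M\in\SL$, its \emph{monodromy}, such that for all $i$
\begin{equation}\label{fwd}
p_{i+n}=M\,T(p_i).
\end{equation}
We denote by $\TS(N,1)$ the set of projective classes of such spirals. The \emph{shift map} $\Smap$ takes $\{p_i\}$ to $\{p_{i+1}\}$.
\end{definition}

The monodromy is determined by $P$, and the shifted spiral has the same one.

\begin{comment}\label{seed}
Condition \eqref{fwd} holds for all $i$ if and only if, for all $i$,
\begin{equation}\label{lines}
M\left(\overline{p_{i-1}p_{i+1}}\right)=\overline{p_{i+n-1}p_{i+n}}.
\end{equation}
Hence a spiral also satisfies
\begin{equation}\label{bwd}
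Mp_i=\overline{p_{i+n-2}p_{i+n-1}}\cap\overline{p_{i+n}p_{i+n+1}}.
\end{equation}
In \cite{MB} a spiral is grown from a seed $\{p_1,\dots,p_N;p_{N+1}\}$ with $Mp_1\in\overline{p_Np_{N+1}}$, by imposing \eqref{fwd} for $i\ge0$ and \eqref{bwd} for $i\le0$. These two rules give \eqref{lines} for $i\ge1$ and for $i\le-1$, respectively. The condition on the seed, together with \eqref{bwd} at $i=-1$, gives it for $i=0$. Our spirals are therefore the generic ones of \cite{MB}.
\end{comment}

\section{The coordinates and the scaling}
\subsection{The normalized lift and its invariants}
Following \cite{MB}, define
\begin{align*}
T(V_i)&=(V_{i-1}\times V_{i+1})\times(V_i\times V_{i+2}),\\
\T(V_i)&=c_{i+1}\,(V_i\times V_{i+1})\times(V_{i-2}\times V_{i-1}).
\end{align*}
The rule
\[
(x\times y)\times(z\times w)=\det(x,y,w)z-\det(x,y,z)w=\det(x,z,w)y-\det(y,z,w)x
\]
and \eqref{rec} turn these into
\begin{equation}\label{TT}
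T(V_i)=d_{i-1}W_i,\qquad \T(V_i)=c_{i+1}d_{i-2}\,(V_{i+1}-a_{i-2}V_i).
\end{equation}

\begin{definition}(Normalized lift)
A lift $V$ of a twisted spiral is \emph{normalized} if
\begin{alignat}{2}
d_i&=1 &\qquad&\text{for } 0\le i\le N,\tag{N1}\label{N1}\\
V_{i+n}&=M\,T(V_i) &&\text{for } i\ge0,\tag{N2}\label{N2}\\
MV_i&=\T(V_{i+n}) &&\text{for } i\le-1.\tag{N3}\label{N3}
\end{alignat}
\end{definition}

\begin{theorem}\label{lift}
If $N\ne3s+1$, every twisted spiral has a unique normalized lift.
\end{theorem}
\begin{proof}
Start with any lift. By \eqref{fwd} and \eqref{bwd}, the two sides of each condition are nonzero multiples of one another. Replacing $V_i$ by $\la_iV_i$ multiplies $d_i$, $T(V_i)$ and $\T(V_i)$ by
\[
\la_i\la_{i+1}\la_{i+2},\qquad \la_{i-1}\la_i\la_{i+1}\la_{i+2},\qquad \la_{i-2}\la_{i-1}\la_i\la_{i+4},
\]
respectively. So the conditions are monomial equations for the $\la_i$. Those in \eqref{N2} with $i\ge4$ and in \eqref{N3} with $i\le-2$ recursively determine all other $\la_i$ from $\la=(\la_{-1},\dots,\la_{N+4})$. The remaining $N+6$ have the form $F(\la)=g$, where $F$ is a monomial endomorphism of $(\R^*)^{N+6}$. Since $\R^*\cong\Z/2\times\R$, the map $F$ is a pair of square linear systems, and it is bijective if its kernel is trivial.

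Let $\la$ be in the kernel. By \eqref{N1}, $\la_i\la_{i+1}\la_{i+2}=1$ for $0\le i\le N$, so the sequence $\la_0,\dots,\la_{N+2}$ has period three. The other equations then read $\la_{i+n}=\la_{i-1}$ for $0\le i\le3$, and $\la_{-1}=\la_{N+4}$. Thus
\[
\la_{N+1}=\la_{-1}=\la_{N+4}=\la_2,\qquad \la_{N+2}=\la_0.
\]
As $N\ne3s+1$, this forces $\la_0=\la_1=\la_2$. Hence $\la_0^3=1$, and all $\la_i$ equal $1$.
\end{proof}

Assume $N\ne3s+1$. Elements of $\SL$ take normalized lifts to normalized lifts, so the coefficients of the normalized lift are functions on $\TS(N,1)$. We single out
\[
\G=(a_0,\dots,a_{N-1},b_0,\dots,b_{N-1},c_N).
\]
By \eqref{N1} we have $c_0=\dots=c_{N-1}=1$, so $A_1=1+a_1b_0$ and $A_2=1+a_2b_1$.

\begin{theorem}\label{coords}
The map $\G:\TS(N,1)\to\R^{2N+1}$ is injective, and its image contains every point outside a countable union of proper algebraic subsets. The monodromy is given by $M\rho_0=\rho_NQ$, where
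\begin{equation}\label{Q}
Q=\begin{pmatrix}
0&c_N/A_1&0\\
-a_{N-1}/A_0&b_N/A_1&a_{N-1}/(a_0A_0)\\
1/A_0&0&(A_0-1)/(a_0A_0)
\end{pmatrix}
\end{equation}
and
\begin{equation}\label{ends}
A_0=\frac{a_{N-1}c_N}{a_0A_1},\qquad b_N=\frac{c_N}{a_{N-2}}\left(\frac{c_N}{A_1A_2}-1\right).
\end{equation}
\end{theorem}

The proof is in the Appendix. In the next subsection this theorem serves only to let us regard $\G$ as coordinates.

\subsection{Scaling invariance of the shift map}
Let $V$ be any lift of a polygon $P$. Then $P$ is a twisted spiral exactly when there are $M\in\SL$ and nonzero numbers $t_i$ such that for all $i$
\begin{equation}\label{t}
V_{i+n}=t_i\,MW_i.
\end{equation}
The next lemma eliminates $M$ and the vectors from this condition and from the normalization.

\begin{lemma}\label{key}
Let $V$ be a lift of a polygon and let $\{t_i\}$ be nonzero numbers. Then \eqref{t} holds for some $M\in\SL$ if and only if no $A_i$ vanishes and, for all $i$,
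\begin{equation}\label{sys}
\begin{aligned}
a_{i+n}&=\frac{t_{i+3}}{t_{i+2}}\,a_{i+2}, &\qquad b_{i+n}&=\frac{t_{i+3}A_{i+2}}{t_{i+1}A_i}\,b_{i-1},\\
c_{i+n}&=\frac{t_{i+3}A_{i+2}}{t_iA_i}\,c_i, & d_{i+n}&=t_it_{i+1}t_{i+2}A_iA_{i+1}d_i.
\end{aligned}
\end{equation}
In that case $V$ is normalized if and only if
\begin{equation}\label{norm}
\begin{gathered}
d_i=1\quad(0\le i\le N),\qquad t_i=d_{i-1}\quad(i\ge0),\\
c_{i+n+1}d_{i+n-2}t_{i+1}A_i=1\quad(i\le-1).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
If \eqref{t} holds, no $A_i$ vanishes, by \eqref{W2}. When no $A_i$ vanishes, Lemma \ref{penta} and \eqref{gauge} show that the right-hand sides of \eqref{sys} are the coefficients and determinants of $\{t_iW_i\}$. The left-hand sides are those of $\{V_{i+n}\}$. They agree exactly when the two sequences differ by an element of $\SL$, which proves the first claim.

The first equation in \eqref{sys} gives $a_{i+n-2}t_i=t_{i+1}a_i$. Therefore, by \eqref{t} and \eqref{W1},
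\begin{equation}\label{back}
V_{i+n+1}-a_{i+n-2}V_{i+n}=t_{i+1}M(W_{i+1}-a_iW_i)=t_{i+1}A_i\,MV_i.
\end{equation}
In view of \eqref{TT}, equation \eqref{t} turns \eqref{N2} into the second condition of \eqref{norm}, and equation \eqref{back} turns \eqref{N3} into the third.
\end{proof}

We can now prove the main result.

\begin{theorem}[Mar\'i Beffa]\label{main}
Let $N\ne3s+1$. For every $\mu\in\R^*$ the transformation
\begin{equation}\label{scaling}
a_k\to\mu a_k,\qquad b_k\to\mu^{-1}b_k\quad(0\le k\le N-1),\qquad c_N\to c_N
\end{equation}
of the coordinates maps $\TS(N,1)$ to itself and commutes with the shift map.
\end{theorem}
\begin{proof}
For any lift $V$ of any polygon $P$, let $V^\mu$ be the lift with the same $\rho_0$ and with coefficients $(\mu a_i,\mu^{-1}b_i,c_i)$, $i\in\Z$. This change of coefficients commutes with \eqref{gauge}. Hence the projective class $\mu\cdot P$ of the polygon lifted by $V^\mu$ depends only on the class of $P$. Moreover,
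\[
\Smap(\mu\cdot P)=\mu\cdot\Smap(P),
\]
since both sides have a lift with coefficients $(\mu a_{i+1},\mu^{-1}b_{i+1},c_{i+1})$.

Now let $P$ be a twisted spiral and $V$ its normalized lift, with factors $t_i$. Passing from $V$ to $V^\mu$ does not change $c_i$, $d_i$ or $A_i$. It multiplies both sides of the first equation in \eqref{sys} by $\mu$, and both sides of the second by $\mu^{-1}$. So $V^\mu$ satisfies \eqref{sys} and \eqref{norm} \emph{with the same} $t_i$. By Lemma \ref{key}, $\mu\cdot P$ is a twisted spiral and $V^\mu$ is its normalized lift. Thus $P\mapsto\mu\cdot P$ is precisely the transformation \eqref{scaling}.
\end{proof}

\begin{comment}
The hypothesis $N\ne3s+1$ is needed only for the coordinates to exist. The same argument, applied to an arbitrary lift, shows for every $N$ that $P\mapsto\mu\cdot P$ acts on $\TS(N,1)$ and commutes with $\Smap$. In particular, the conjugacy class of the monodromy of $\mu\cdot P$ is always an invariant of the shift map, as suggested in \cite{Sspiral}.
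\end{comment}

\section{The Lax representation and the spectral curve}

Let $N\ne3s+1$ and let $V$ be the normalized lift of a spiral $P$. The frames $\rho_i^\mu$ of $V^\mu$ satisfy $\rho_{i+1}^\mu=\rho_i^\mu K_i(\mu)$, where
\[
K_i(\mu)=\begin{pmatrix}0&0&c_i\\1&0&\mu^{-1}b_i\\0&1&\mu a_i\end{pmatrix}.
\]
Let $Q(\mu)$ be the matrix \eqref{Q} evaluated at the scaled coordinates, and put
\[
M(\mu)=K_0(\mu)K_1(\mu)\cdots K_{N-1}(\mu)\,Q(\mu).
\]
Its entries are Laurent polynomials in $\mu$. Since $V^\mu$ is normalized, Theorem \ref{coords} shows that for real $\mu$ this is the monodromy of $V^\mu$ written in the basis $\rho_0$. It is therefore the matrix considered in \cite[Theorem 4.1]{MB}.

Write the normalized lift of $\Smap(P)$ as $\widehat V_i=\la_{i+1}V_{i+1}$, let $\widehat K_i(\mu)$ and $\widehat M(\mu)$ be its matrices, and define
\[
L_i(\mu)=K_i(\mu)\,\mathrm{diag}(\la_{i+1},\la_{i+2},\la_{i+3}).
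\]

\begin{theorem}
For all $\mu\in\mathbb C^*$,
\[
\widehat K_i(\mu)=L_i(\mu)^{-1}K_i(\mu)L_{i+1}(\mu),\qquad \widehat M(\mu)=L_0(\mu)^{-1}M(\mu)L_0(\mu).
\]
Hence the shift map preserves the eigenvalues of $M(\mu)$ and the spectral curve $\det(M(\mu)-rI)=0$.
\end{theorem}
\begin{proof}
Both identities are between Laurent polynomials, so we may take $\mu$ real. The sequence $\{\la_{i+1}V^\mu_{i+1}\}$ has frames $\rho_i^\mu L_i(\mu)$, and it has the same monodromy as $V^\mu$. By \eqref{gauge} it has the same coefficients as $\widehat V^\mu$, so it differs from $\widehat V^\mu$ by a linear map. Therefore its consecutive frames are related by $\widehat K_i(\mu)$, and its monodromy in the basis $\rho_0L_0(\mu)$ is $\widehat M(\mu)$. These are the two identities.
\end{proof}

The formula for $M(\mu)$ also explains a pattern found by computer in \cite{MB}. Modulo $3$, a nonzero $(j,k)$ entry of $K_i(\mu)$ has degree $k-j+1$ in $\mu$, and one of $Q(\mu)$ has degree $k-j-1$. So the trace of $M(\mu)$ contains only powers $\mu^m$ with $m\equiv N-1\pmod3$.

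\appendix
\section{Proof of Theorem \ref{coords}}

\emph{The invariants determine the spiral.} Let $V$ be normalized. By \eqref{rec} and \eqref{N1}, $\G$ determines $V_0,\dots,V_{N+2}$ up to $\SL$. By \eqref{norm} we have $t_1=t_2=t_3=1$. So \eqref{back} for $i=0,1$ and \eqref{t} for $i=1$ give
\begin{equation}\label{M}
\begin{aligned}
A_0\,MV_0&=V_{N+2}-a_{N-1}V_{N+1},\\
A_1\,MV_1&=b_NV_{N+1}+c_NV_N,\\
M(a_0V_2+V_0)&=V_{N+2}.
\end{aligned}
\end{equation}
This says that $M\rho_0=\rho_NQ$. Taking the determinant of the three vectors on each side, we get $a_0A_0A_1\det M=a_{N-1}c_N$. So $\det M=1$ is equivalent to the first formula in \eqref{ends}.

Next, \eqref{W2} gives
\begin{equation}\label{cc}
c_Nc_{N+1}=d_{N+2}=\det(MW_1,MW_2,MW_3)=A_1A_2,
\end{equation}
while \eqref{N3} at $i=-1$ and \eqref{TT} give
\begin{equation}\label{diff}
V_{N+1}-MV_{-1}=(1-c_{N+1})V_{N+1}+c_{N+1}a_{N-2}V_N.
\end{equation}
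By \eqref{M} and \eqref{cc}, this vector is a multiple of $MV_1$ if and only if the second formula in \eqref{ends} holds. It is such a multiple, because $V_{N+1}=MT(V_0)$ and
\begin{equation}\label{T0}
T(V_0)=d_{-1}W_0=V_{-1}+d_{-1}a_{-1}V_1.
\end{equation}
Thus $\G$ determines $V_0,\dots,V_{N+2}$ together with $M$, up to $\SL$. These determine the spiral through \eqref{fwd} and \eqref{bwd}.

\medskip
\emph{Generic values are attained.} Given a value of $\G$, put $\rho_0=I$ and $c_0=\dots=c_{N-1}=1$, and define $V_3,\dots,V_{N+2}$ by \eqref{rec}. Define the numbers $A_0$ and $b_N$ by \eqref{ends} and the matrix $M$ by \eqref{M}, so that $\det M=1$. Define the remaining $V_i$ by \eqref{N2} for $i\ge2$, and then by \eqref{N3}.

All these vectors are rational functions of $\G$. At the invariants of an actual spiral the construction returns its normalized lift, up to $\SL$. Spirals exist: the values $a_i=c_i=d_i=t_i=1$, $b_i=-2$ solve \eqref{sys}. So none of the denominators involved, and none of the determinants expressing general position, vanishes identically. Away from their countably many zero sets, $V$ is a lift of a polygon $P$.

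Condition \eqref{N1} holds by construction, and \eqref{N2} for $i=1$ is the last line of \eqref{M}. By \eqref{W1} and \eqref{M},
\[
V_{N+3}=MW_2=M(a_1W_1+A_1V_1)=a_1V_{N+2}+b_NV_{N+1}+c_NV_N,
\]
so $b_N$ and $c_N$ are indeed coefficients of $V$. Then \eqref{cc} and \eqref{diff} hold as before, and our choice of $b_N$ puts $M^{-1}V_{N+1}$ in $V_{-1}+\R V_1$. By \eqref{M} this vector also lies in the plane spanned by $V_0$ and $V_2$. Only one vector has both properties, and by \eqref{T0} it is $T(V_0)$. This is \eqref{N2} for $i=0$.

Finally, the first line of \eqref{M} gives \eqref{bwd} for $i=0$, and the second gives $Mp_1\in\overline{p_Np_{N+1}}$. By Comment \ref{seed}, $P$ is a twisted spiral. Its normalized lift is $V$, which has the prescribed invariants. \qed

\begin{thebibliography}{99}
\bibitem{AGPR} N. Affolter, M. Glick, P. Pylyavskyy and S. Ramassamy, {\em Vector-relation configurations and plabic graphs}, arXiv:1908.06959.
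\bibitem{I1} A. Izosimov, {\em Pentagram maps and refactorization in Poisson-Lie groups}, arXiv:1803.00726.
\bibitem{I2} A. Izosimov, {\em The pentagram map, Poncelet polygons, and commuting difference operators}, arXiv:1906.10749.
\bibitem{IP} A. Izosimov and P. Pylyavskyy, {\em The dimer model and dynamical incidence geometry}, arXiv:2512.15499.
\bibitem{KS} B. Khesin and F. Soloviev, {\em Integrability of higher pentagram maps}, Math. Ann. {\bf 357} (2013), 1005--1047.
\bibitem{MB} G. Mar\'i Beffa, {\em On the integrability of the shift map on twisted pentagram spirals}, arXiv:1406.6740.
\bibitem{OST} V. Ovsienko, R. Schwartz and S. Tabachnikov, {\em The pentagram map: a discrete integrable system}, Comm. Math. Phys. {\bf 299} (2010), 409--446.
\bibitem{S1} R. Schwartz, {\em The pentagram map}, Experiment. Math. {\bf 1} (1992), 71--81.
\bibitem{S3} R. Schwartz, {\em Discrete monodromy, pentagrams, and the method of condensation}, J. Fixed Point Theory Appl. {\bf 3} (2008), 379--409.
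\bibitem{Sspiral} R. Schwartz, {\em Pentagram spirals}, Exp. Math. {\bf 22} (2013); arXiv:1304.5708.
\bibitem{FS} F. Soloviev, {\em Integrability of the pentagram map}, Duke Math. J. {\bf 162} (2013), 2815--2853.
\end{thebibliography}
\end{document}
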